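\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\QQ}{\widetilde{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{headthm}{Theorem}
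\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Saturated special fiber ring of licci ideals]{Multiplicity of the saturated special fiber ring of licci ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A30, 13C40; Secondary 14E05, 13D02, 13H15.}
\keywords{saturated special fiber ring, licci ideals, Koszul homology, residual intersections, $j$-multiplicity, rational maps, projective degrees.}

\begin{abstract}
Let $I\subset\kk[x_0,\ldots,x_r]$ be a homogeneously licci ideal generated in one degree.
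We compute the multiplicity of the \textit{saturated special fiber ring} of $I$ from the degrees of a chain of links, in every height and under a hypothesis weaker than $G_{r+1}$.
For perfect ideals of height two and Gorenstein ideals of height three, we remove all local hypotheses and determine exactly when the known formulas hold.
As applications, we obtain the $j$-multiplicity of $I$, the degree of the associated rational map, and a numerical characterization of $G_{r+1}$.
\end{abstract}
\maketitle

\section{Introduction}

The \textit{saturated special fiber ring} of Bus\'e, Cid-Ruiz and D'Andrea \cite{BCD} is an algebra whose multiplicity governs both the degree of a rational map and the $j$-multiplicity of its base ideal.
Cid-Ruiz \cite{CR1} showed that, for a perfect ideal of height two satisfying $G_{r+1}$, this multiplicity is an elementary symmetric polynomial in the degrees of the syzygies.
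Under the same condition, Gorenstein ideals of height three were treated in \cite{CRM}, and all the projective degrees for both families were found in \cite{CR2}.
Without $G_{r+1}$ these formulas remain upper bounds, by a theorem of Cid-Ruiz, Polini and Ulrich \cite{CPU}.
Both families consist of licci ideals (see \cite{PS,MN}).
Here we give one formula for all homogeneously licci ideals generated in one degree, and for the two families above we decide when the upper bound is attained.

\medskip

Let $\kk$ be a field, which we take algebraically closed since our invariants are stable under field extension.
Let $R=\kk[x_0,\ldots,x_r]$ and $\mm=(x_0,\ldots,x_r)$, and let $I\subset R$ be an ideal of height $g\ge2$ with $s+1$ minimal generators, all of degree $d$.
We write
$$
\QQ=\bigoplus_{n\ge0}\big[I^n:\mm^\infty\big]_{nd}
\qquad\text{and}\qquad
e(\QQ)=\lim_{n\to\infty}\frac{r!}{n^r}\dim_\kk\QQ_n ,
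$$
so that $e(\QQ)=0$ when $\dim\QQ\le r$.
The condition $G_k$ asks that $\mu(I_\pp)\le\HT(\pp)$ for the primes $\pp\supset I$ of height less than $k$, and $G_\infty$ asks this for all primes $\pp\supset I$.

The ideal $I$ is \textit{homogeneously licci} if there is a chain
\begin{equation}\label{EQ_CHAIN}
I=I_0,\ I_1,\ \ldots,\ I_m=R,\qquad I_j=\aaa_j:I_{j-1},\quad I_{j-1}=\aaa_j:I_j,
\end{equation}
where each $\aaa_j$ is generated by a regular sequence of $g$ forms, say of degrees $c_{j,1},\ldots,c_{j,g}$.
The last step says that $I_{m-1}=\aaa_m$.
Put
$$
C_j=\sum_{i=1}^gc_{j,i},\qquad p_j(u)=\prod_{i=1}^g(c_{j,i}-u).
$$
Set $u_1=u$, and for $j\ge2$ set $u_j=u_{j-1}-C_{j-1}+C_j$ if $j$ is even and $u_j=u_{j-1}$ if $j$ is odd.
We attach to the chain the rational function
\begin{equation}\label{EQ_W}
w_I(u)=\sum_{j=1}^m(-1)^{j-1}\,\frac{p_j(0)}{u_j}\cdot
\frac{\prod_{l<j,\ l\text{ even}}\,p_l(u_l)}{\prod_{l\le j,\ l\text{ odd}}\,p_l(u_l)}
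\end{equation}
and the numbers
$$
\lambda_k=\lambda_k(I)=\Res_{v=0}\ v^k\,w_I(d-v)\qquad(k\ge0).
$$
They turn out to be integers that do not depend on the chain.
For instance, $(x_0x_1,x_0x_2,x_1x_2)$ is linked by two quadrics to an ideal of two linear forms.
Thus $w_I(2-v)=\frac{4}{(2-v)v^2}+\frac1{v^3}$ and $(\lambda_0,\lambda_1,\lambda_2)=(1,2,1)$.

Our approach has two steps.
The first is a recursion under linkage for the Hilbert series of the Koszul cycles of $I$, which produces \eqref{EQ_W}.
It is a numerical counterpart of Huneke's study of Koszul homology under linkage \cite{Hu}.
The second reads the degree of a residual intersection from these series.
That Koszul homology controls such degrees is known (see \cite{CEU}, \cite{HN} and \cite[Proposition 5.1]{CNT}), and this step follows \cite{HN,CNT}.
The outcome is our main theorem.

\begin{headthm}\label{THM_A}
Let $I\subset R$ be an ideal of height $g\ge2$ with $s+1\ge r+1$ minimal generators, all of degree $d$, and let $J$ be generated by $r$ general forms in $I_d$. Assume that:
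\begin{enumerate}[\rm(i)]
\item $I$ is homogeneously licci.
\item $\mu(I_\pp)\le\HT(\pp)+1$ for all primes $\pp\supset I$ with $\HT(\pp)\le r-1$.
\end{enumerate}
Then the stalks $I_x$ and $J_x$ differ at only finitely many points $x\in\PP^r$, and
$$
e(\QQ)=\lambda_r-\sum_{x\in V(I)}\length(I_x/J_x).
$$
If $I$ satisfies $G_{r+1}$, then $e(\QQ)=\lambda_r$.
\end{headthm}

When $g=2$ and the syzygies of $I$ have degrees $\mu_1,\ldots,\mu_s$, the number $\lambda_r$ is the elementary symmetric polynomial $e_r(\mu_1,\ldots,\mu_s)$ (Lemma~\ref{LEM_VALUES}).
So the last assertion already contains the main theorem of \cite{CR1}.
Condition (ii) follows from $G_r$, and it is empty if $r\le g$.
For a finite base locus and $s=r$, a comparable correction term appears in \cite{BC}.

The second theorem has no hypothesis on local numbers of generators.

\begin{headthm}\label{THM_B}
Let $I$ and $J$ be as in Theorem~\ref{THM_A}, but do not assume {\rm(ii)}.
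Suppose that $I$ is perfect of height two, or Gorenstein of height three, or more generally that it has a $G_\infty$-lift {\rm(}Definition~\ref{DEF_LIFT}{\rm)}.
Let $W_1,\ldots,W_c$ be the irreducible components of $\{x\in V(I)\mid I_x\ne J_x\}$. Then
$$
e(\QQ)\le\lambda_r-\sum_{i=1}^c\deg(W_i).
$$
Moreover, $e(\QQ)=\lambda_r$ if and only if some $r$ forms in $I_d$ generate $I$ at every point of $V(I)\subset\PP^r$.
\end{headthm}

This sharpens the bounds on $e(\QQ)$ from \cite{CPU}.
The criterion is strictly weaker than $G_{r+1}$ (Example~\ref{EX_NOT_G}).
In height two we also compute the difference $\lambda_r-e(\QQ)$ in all cases (Proposition~\ref{PROP_DEFECT}).
We do not know whether the lift can be dispensed with in Theorem~\ref{THM_B}, although the ``if'' part holds without it.

\medskip

The first application concerns the $j$-multiplicity of Achilles and Manaresi \cite{AM}.

\begin{headcor}\label{COR_J}
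Under the hypotheses of Theorem~\ref{THM_A},
$$
j(I)=d\,\Big(\lambda_r-\sum_{x\in V(I)}\length(I_x/J_x)\Big).
$$
Under those of Theorem~\ref{THM_B}, $j(I)\le d\lambda_r$, with the same criterion for equality.
\end{headcor}

The second concerns the rational map $\FF:\PP^r\dashrightarrow\PP^s$ given by a basis of $I_d$.
Let $Y$ be the closure of its image, and let $\Gamma\subset\PP^r\times\PP^s$ be the closure of its graph.
With $h$ and $H$ the hyperplane classes of the two factors, the projective degrees of $\FF$ are $\delta_k=\int_\Gamma h^{r-k}H^k$; they are called $d_{r-k}$ in \cite{CR2}.
We set $\deg(\FF)=0$ if $\dim Y<r$.
Part (ii) below extends the formulas of \cite{CR2} to all heights and proves their converse.

\begin{headcor}\label{COR_DEG}
Let $I$ and $J$ be as in Theorem~\ref{THM_A}, assuming only that $I$ is homogeneously licci.
\begin{enumerate}[\rm(i)]
\item If condition {\rm(ii)} of that theorem holds, then
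$$
\deg(\FF)\cdot\deg(Y)=\lambda_r-\sum_{x\in V(I)}\length(I_x/J_x),
$$
and $\FF$ is birational onto $Y$ exactly when $\deg(Y)$ equals this number.
\item For $1\le k\le r$, the ideal $I$ satisfies $G_{k+1}$ if and only if $\delta_j=\lambda_j$ for all $1\le j\le k$.
\end{enumerate}
\end{headcor}

\section{Multiplicity of the saturated special fiber ring}

We begin by fixing the data used in the proofs.

\begin{notation}\label{NOTA}
Let $I=(f_0,\ldots,f_s)\subset R$ be a homogeneously licci ideal of height $g\ge2$, where $f_0,\ldots,f_s$ is a basis of $I_d$, and fix a chain \eqref{EQ_CHAIN}.
The inequality $s\ge r$ is assumed only in the proofs of the results stated in the introduction.
Let $Z_i$ be the $i$-th module of Koszul cycles of $f_0,\ldots,f_s$.
For a finitely generated graded $R$-module $M$ we write
$$
[M]=(1-t)^{r+1}\Hilb_M(t)\in\ZZ[t^{\pm1}].
$$
If $\Supp(M)$ has codimension at least $k$, the associativity formula gives
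\begin{equation}\label{EQ_ASSOC}
[M]\equiv(1-t)^k\sum_{\HT(\pp)=k}\length(M_\pp)\,e(R/\pp)\pmod{(1-t)^{k+1}}.
\end{equation}
\end{notation}

\begin{remark}\label{REM_DELTA}
For $n\gg0$ one has $\QQ_n=\HH^0(\Gamma,\OO_\Gamma(nH))$, and $H$ is globally generated. Hence
$e(\QQ)=\delta_r=\deg(\FF)\cdot\deg(Y)$; see \cite[Theorem 2.4]{BCD}.
\end{remark}

The first lemma collects standard facts in the form in which we use them.

\begin{lemma}\label{LEM_STANDARD}
Assume Notation~\ref{NOTA}. Let $1\le k\le\min(r,s)$, and let $J$ be generated by $k$ general forms in $I_d$.
\begin{enumerate}[\rm(i)]
\item $\pd Z_i\le s-i$ for $0\le i\le s$.
\item $V(J)\setminus V(I)$ is empty or of pure codimension $k$, and
$$
\delta_k=\sum_{\HT(\pp)=k,\ \pp\not\supset I}\length(R_\pp/J_\pp)\,e(R/\pp).
$$
\item If $\mu(I_\pp)\le\HT(\pp)+1$ for all $\pp\supset I$ with $\HT(\pp)<k$, then $\HT(J:I)\ge k$.
\item If $I$ satisfies $G_{k+1}$, then $\HT(I+(J:I))\ge k+1$.
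\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \cite[Theorem 1.14]{Hu}, the nonzero Koszul homology modules $H_i$ of a licci ideal are Cohen--Macaulay of codimension $g$, so $\pd H_i\le g$.
Let $K_\bullet$ be the Koszul complex and $B_i$ its boundaries. Starting from $\pd B_0=\pd I=g-1$, the sequences
$$
0\to Z_{i+1}\to K_{i+1}\to B_i\to0,\qquad 0\to B_i\to Z_i\to H_i\to0
$$
give inductively $\pd Z_i\le g-2$ and $\pd B_i\le g-1$ for all $i$. This settles the case $i\le s+2-g$.
For larger $i$, the complex $K_\bullet$ is exact in degrees $\ge i$, and $0\to K_{s+1}\to\cdots\to K_{i+1}$ resolves $Z_i$.

(ii) The $k$ general hyperplanes of $\PP^s$ that correspond to $J$ meet properly both $\Gamma$ and its exceptional divisor.
Outside that divisor, $\Gamma$ is the smooth variety $\PP^r\setminus V(I)$ and the intersection is $V(J)$.
Its intersection multiplicities are therefore the stated lengths.

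(iii), (iv) Let $X_n\subset V(I)\subset\PP^r$ be the locally closed set where $I$ needs exactly $n$ local generators.
For a closed point $x\in X_n$, the space $I_d$ maps onto the $n$-dimensional fiber of the ideal sheaf at $x$.
So the $k$-tuples that do not generate $I_x$ have codimension $\max(k-n+1,0)$ in $(I_d)^k$.
Counting dimensions in the incidence variety, we obtain for general $J$
$$
\codim\big(X_n\cap\Supp(I/J)\big)\ge\codim(X_n)+\max(k-n+1,0).
$$
In (iii) we have $\codim(X_n)\ge\min(n-1,k)$, so the right side is at least $k$; the locus outside $V(I)$ is covered by (ii).
In (iv) we have $\codim(X_n)\ge\min(n,k+1)$, so the right side is at least $k+1$.
\end{proof}

A link relates $I$ to the canonical module of another ideal, so we need Koszul cycles of modules as well.
The next series is the Euler characteristic of the approximation complex $\ZC_\bullet$ of Herzog, Simis and Vasconcelos \cite{HSV}.

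\begin{definition}
Let $M$ be a graded $R$-module with homogeneous generators $m_1,\ldots,m_n$ of degrees $a_1,\ldots,a_n$, and let $G=\bigoplus_jR(-a_j)$ have basis $e_1,\ldots,e_n$.
Let $Z_i(M)$ be the kernel of
$$
\partial_i:\bigwedge\nolimits^{\!i}G\to\bigwedge\nolimits^{\!i-1}G\otimes M,\qquad
e_{j_1}\wedge\cdots\wedge e_{j_i}\mapsto\sum_l(-1)^{l-1}e_{j_1}\wedge\cdots\widehat{e_{j_l}}\cdots\wedge e_{j_i}\otimes m_{j_l},
$$
with $Z_0(M)=R$. We define
$$
S_M(y)=\frac{\sum_i(-y)^i[Z_i(M)]}{\prod_j(1-t^{a_j}y)}\in\mathbb{Q}(t,y).
$$
For a homogeneous ideal $K$ we also put $V_K(y)=\frac1{1-y}-S_K(y)$.
\end{definition}

Note that $Z_i(I)=Z_i$, that $S_0=1$, and that $V_R=0$.

\begin{lemma}\label{LEM_SERIES}
The series $S_M$ has the following properties.
\begin{enumerate}[\rm(i)]
\item It does not depend on the chosen generators, and $S_{M(-c)}(y)=S_M(t^cy)$.
\item Let $K$ be a homogeneous ideal, possibly $R$. Let $\aaa\subset K$ be generated by a regular sequence of forms of degrees $c_1,\ldots,c_g$, and put $q(y)=\prod_i(1-t^{c_i}y)$. Then
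$$
q(y)V_K(y)-q(1)\frac{y}{1-y}=1-S_{K/\aaa}(y).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) It suffices to adjoin one redundant generator, of degree $a$.
After a homogeneous change of basis of $G$, this generator is zero.
Then $Z_i(M)$ is replaced by $Z_i(M)\oplus Z_{i-1}(M)(-a)$, so numerator and denominator are both multiplied by $1-t^ay$.
The shift by $c$ replaces $Z_i(M)$ with $Z_i(M)(-ic)$, which gives the second claim.

(ii) Let $\bb$ be either $0$ or $\aaa$. Choose homogeneous generators of $M=K/\bb$, of degrees $a_j$, and put $D=\prod_j(1-t^{a_j}y)$.
Let $B_i$ and $H_i$ be the boundaries and the homology of their Koszul complex over $R/\bb$, and put $\beta=\sum_i(-y)^i[B_i]$.
The image of $\partial_{i+1}$ is $B_i$. Therefore
$$
D\,S_M=D+y\beta,\qquad \sum_i(-y)^i[H_i]=[R/\bb]\,D-(1-y)\beta .
$$
Eliminating $\beta$ yields
\begin{equation}\label{EQ_KOSZUL}
\frac{y}{1-y}\cdot\frac{\sum_i(-y)^i[H_i]}{D}=[R/\bb]\frac{y}{1-y}+1-S_{K/\bb}(y).
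\end{equation}
Let $\underline\alpha$ be the regular sequence, and let $\underline b$ generate $K$ modulo $\aaa$.
Apply \eqref{EQ_KOSZUL} with $\bb=0$ and the generators $\underline\alpha,\underline b$; the right side is then $V_K$.
Apply it again with $\bb=\aaa$ and the generators $\underline b$.
Since $\HH_i(\underline\alpha,\underline b;R)\cong\HH_i(\underline b;R/\aaa)$, the second left side is $q(y)$ times the first.
The claim follows because $[R/\aaa]=q(1)$.
\end{proof}

We now explain where \eqref{EQ_W} comes from. Introduce a variable $\tau$ and expand
\begin{equation}\label{EQ_N}
N(t,\tau):=\sum_{i=0}^s(-\tau)^i\,t^{-id}[Z_i]=\sum_{a,b\ge0}n_{a,b}\,(1-t)^a(1-\tau)^b
\end{equation}
in $\ZZ[[1-t]][1-\tau]$.

\begin{proposition}\label{PROP_LINK}
Assume Notation~\ref{NOTA}. Then $n_{a,b}=0$ for $a+b<s$, and
$$
w_I(d-v)=\frac1{d-v}+\sum_{k=0}^sn_{k,s-k}\,v^{-k-1}.
$$
In particular, $\lambda_k=n_{k,s-k}$ for $k\le s$ and $\lambda_k=0$ for $k>s$, whichever chain is used.
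\end{proposition}
\begin{proof}
Put $\omega_j=\Ext^g_R(R/I_j,R)$.
Since $\omega_j\cong\Hom_R(R/I_j,R/\aaa_j)(C_j)$, and likewise with $\aaa_{j+1}$, we have
$$
I_{j-1}/\aaa_j\cong\omega_j(-C_j),\qquad I_{j+1}/\aaa_{j+1}\cong\omega_j(-C_{j+1}).
$$
Let $q_j(y)=\prod_i(1-t^{c_{j,i}}y)$.
Set $y_1=y$, and set $y_j=t^{C_{j-1}-C_j}y_{j-1}$ for even $j$ and $y_j=y_{j-1}$ for odd $j>1$.
For odd $j<m$, Lemma~\ref{LEM_SERIES} shows that
$$
q_j(y_j)V_{I_{j-1}}(y_j)-q_j(1)\frac{y_j}{1-y_j}
=q_{j+1}(y_{j+1})V_{I_{j+1}}(y_{j+1})-q_{j+1}(1)\frac{y_{j+1}}{1-y_{j+1}},
$$
because both sides equal $1-S_{\omega_j}(t^{C_j}y_j)$.
If $j=m$ is odd, the left side is zero since $\omega_m=0$. If $m$ is even, then $V_{I_m}=0$.
Solving this recursion gives
\begin{equation}\label{EQ_V}
V_I(y)=\sum_{j=1}^m(-1)^{j-1}\,\frac{q_j(1)\,y_j}{1-y_j}\cdot
\frac{\prod_{l<j,\ l\text{ even}}\,q_l(y_l)}{\prod_{l\le j,\ l\text{ odd}}\,q_l(y_l)}.
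\end{equation}

Substitute $t=\exp(-\varepsilon)$ and $y=\exp(\varepsilon u)$, and expand in $\mathbb{Q}(u)((\varepsilon))$.
Then $y_j=\exp(\varepsilon u_j)$, and the leading terms of $q_j(y_j)$, $q_j(1)$ and $y_j/(1-y_j)$ are $\varepsilon^gp_j(u_j)$, $\varepsilon^gp_j(0)$ and $-1/(\varepsilon u_j)$, respectively.
Each summand of \eqref{EQ_V} has as many factors $q_l$ in the numerator as in the denominator, counting $q_j(1)$.
Hence $V_I=-w_I(u)/\varepsilon+O(1)$, and so
\begin{equation}\label{EQ_POLE}
S_I=\varepsilon^{-1}\Big(w_I(u)-\frac1u\Big)+O(1).
\end{equation}

On the other hand, $S_I=N(t,\tau)/(1-\tau)^{s+1}$ with $\tau=t^dy$.
For $v=d-u$, the leading terms of $1-t$ and $1-\tau$ are $\varepsilon$ and $\varepsilon v$.
If $\nu$ is the least value of $a+b$ with $n_{a,b}\neq0$, then the leading term of $S_I$ is the nonzero expression
$$
\varepsilon^{\nu-s-1}\sum_{a+b=\nu}n_{a,b}\,v^{b-s-1}.
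$$
Comparison with \eqref{EQ_POLE} gives $\nu\ge s$, and the coefficient of $\varepsilon^{-1}$ gives the formula.
\end{proof}

The next proposition identifies $\lambda_k$ with the degree of a residual intersection.
The complex $T$ in its proof plays the role of the residual approximation complexes of \cite{HN,CNT}, and the depth argument is the usual one for them.

\begin{proposition}\label{PROP_RES}
Assume Notation~\ref{NOTA}. Let $1\le k\le s$, and let $J$ be generated by $k$ linearly independent forms in $I_d$.
\begin{enumerate}[\rm(i)]
\item Every minimal prime of $I/J$ has height at most $k$.
\item If $\HT(J:I)\ge k$, then
$\lambda_k=\sum_{\HT(\pp)=k}\length(I_\pp/J_\pp)\,e(R/\pp)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $J=(f_0,\ldots,f_{k-1})$. Put $n=s-k$ and $P=\Proj R[X_k,\ldots,X_s]=\PP^n_R$.
The Koszul differential $\partial'$ of the sequence $0,\ldots,0,X_k,\ldots,X_s$ anticommutes with that of $f_0,\ldots,f_s$.
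It therefore defines a complex of sheaves on $P$ with terms
$$
\ZC_i=Z_i(id)\otimes_R\OO_P(1-i),\qquad 0\le i\le s.
$$
Let $T=\mathbf{R}\Gamma(P,\ZC_\bullet)$. Its cohomology modules are finitely generated graded $R$-modules.

For $z\in Z_1$, multiplication by the linear form $\partial'(z)$ is null-homotopic, a homotopy being $z\wedge-$.
The coefficient vectors of these linear forms are the relations of $I/J$ on $f_k,\ldots,f_s$.
If $(I/J)_\pp=0$, these forms generate $(X_k,\ldots,X_s)$ over $R_\pp$, and so $T_\pp$ is exact.
Thus all $\HH^j(T)$ are supported in $\Supp(I/J)$.

The complex $T$ has a finite filtration with pieces $Z_i(id)\otimes_\kk\mathbf{R}\Gamma(\PP^n_\kk,\OO(1-i))[i]$. The nonzero pieces are:
\begin{itemize}
\item $R^{n+1}$, in cohomological degree $0$;
\item $Z_1(d)$, in degree $-1$;
\item for $i\ge n+2$, a sum of copies of $Z_i(id)$, in degree $n-i\le-2$.
\end{itemize}
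Consequently $\HH^j(T)=0$ for $j>0$, and $\HH^0(T)$ is the cokernel of $Z_1(d)\to R^{n+1}$, which is $(I/J)(d)$.

Let $\pp$ be a minimal prime of $I/J$ of height $\eta\ge k$.
The cohomology of $T_\pp$ has finite length, so $T_\pp\cong\mathbf{R}\Gamma_\pp(T_\pp)$.
Since $Z_1$ is a second syzygy, $\depth(Z_1)_\pp\ge\min(2,\eta)$.
By Lemma~\ref{LEM_STANDARD}(i), $\depth(Z_i)_\pp+n-i\ge\eta-k$.
Applying $\mathbf{R}\Gamma_\pp$ to the pieces above, we find
\begin{equation}\label{EQ_VANISH}
\HH^j(T)_\pp=0\quad\text{for }j<\min(1,\eta-k).
\end{equation}
If $\eta>k$, this contradicts $\HH^0(T)_\pp\ne0$. This proves (i).

For (ii), the filtration gives
$$
\sum_j(-1)^j[\HH^j(T)]=\sum_i(-1)^it^{-id}[Z_i]\,\chi\big(\OO_{\PP^n}(1-i)\big).
$$
The linear map $\tau^i\mapsto\chi(\OO_{\PP^n}(1-i))$ sends $(1-\tau)^b$ to $\chi(\OO_{\PP^{n-b}}(1))=n-b+1$ for $b\le n$, and to $0$ for $b>n$.
By \eqref{EQ_N} and Proposition~\ref{PROP_LINK}, the right side above is
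$$
\sum_{b\le s-k,\ a+b\ge s}n_{a,b}\,(n-b+1)(1-t)^a\ \equiv\ \lambda_k(1-t)^k\pmod{(1-t)^{k+1}}.
$$
If $\HT(J:I)\ge k$, then \eqref{EQ_ASSOC} applies to each $\HH^j(T)$. By \eqref{EQ_VANISH}, only $\HH^0(T)$ contributes, and (ii) follows.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{THM_A}]
Let $1\le k\le\min(r,s)$, let $J$ be generated by $k$ general forms in $I_d$, and suppose that $\HT(J:I)\ge k$.
For $\pp\not\supset I$ we have $I_\pp/J_\pp=R_\pp/J_\pp$.
Subtracting Lemma~\ref{LEM_STANDARD}(ii) from Proposition~\ref{PROP_RES}(ii) gives
\begin{equation}\label{EQ_DIFF}
\lambda_k-\delta_k=\sum_{\HT(\pp)=k,\ \pp\supset I}\length(I_\pp/J_\pp)\,e(R/\pp).
\end{equation}
Take $k=r$. The inequality $\HT(J:I)\ge r$ holds by Lemma~\ref{LEM_STANDARD}(iii), so $I/J$ has finite support in $\PP^r$.
The primes that contribute to \eqref{EQ_DIFF} are the ideals of points of $V(I)$, and they have $e(R/\pp)=1$.
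The formula now follows from Remark~\ref{REM_DELTA}.
Under $G_{r+1}$ the sum is zero by Lemma~\ref{LEM_STANDARD}(iv).
\end{proof}

The following lemma evaluates $\lambda_k$ in height two, and for basic double links in any height.

\begin{lemma}\label{LEM_VALUES}
Assume Notation~\ref{NOTA}.
\begin{enumerate}[\rm(i)]
\item $\lambda_k=d^k$ for $1\le k<g$.
\item If $g=2$ and $I$ has the resolution $0\to\bigoplus_{i=1}^sR(-d-\mu_i)\to R(-d)^{s+1}\to I\to0$, then $\lambda_k=e_k(\mu_1,\ldots,\mu_s)$ for all $k$.
\item Let $K$ be homogeneously licci of height $g$ and generated in degree $d-b$, where $0<b<d$.
Let $\gamma_1,\ldots,\gamma_{g-1}\in K_d$ and $\ell\in R_b$ form a regular sequence.
Then $(\gamma_1,\ldots,\gamma_{g-1})+\ell K$ is homogeneously licci. If $I$ is this ideal, then
$$
\lambda_k(I)=\sum_{i=0}^{g-1}\binom{g-1}{i}b^i\,\lambda_{k-i}(K)\qquad\text{for }k\ge g.
$$
\end{enumerate}
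\end{lemma}
\begin{proof}
(i) Here $k$ general forms of $I_d$ form a regular sequence, and no prime of height $k$ contains $I$. So $\lambda_k=\delta_k=d^k$ by \eqref{EQ_DIFF}.

For the other parts, note that \eqref{EQ_W} is the solution of the recursion
\begin{equation}\label{EQ_REC}
p_1(u)w_{I_0}(u)-\frac{p_1(0)}u=p_2(u_2)w_{I_2}(u_2)-\frac{p_2(0)}{u_2},
\end{equation}
where $w_R=0$ and the right side is read as $0$ if $m=1$.

(ii) If $[M]=\sum_am_at^a$, put $\rho_M(u)=\prod_a(u-a)^{-m_a}$. This is multiplicative in short exact sequences.
As $g=2$, we have $\rho_{\aaa_1}(u)=(u-C_1)/p_1(u)$ and $(p_1(u)-p_1(0))/u=u-C_1$.
Together with $I_0/\aaa_1\cong\omega_1(-C_1)$, this gives
$$
p_1(u)\Big(\frac1u-\rho_{I_0}(u)\Big)-\frac{p_1(0)}u=(u-C_1)\big(1-\rho_{\omega_1}(u-C_1)\big).
$$
The right side is zero if $m=1$.
Otherwise the same computation for $I_2$ and $\aaa_2$ at $u_2$ has the same result, since $u_2-C_2=u-C_1$.
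Also $\rho_R=1/u$. Hence $1/u-\rho_I$ solves \eqref{EQ_REC} and equals $w_I$.
It remains to observe that
$$
-\rho_I(d-v)=v^{-s-1}\prod_{i=1}^s(v+\mu_i)=\sum_ke_k(\mu_1,\ldots,\mu_s)\,v^{-k-1}.
$$

(iii) Choose $\theta\in K_{d-b}$ regular modulo $(\underline\gamma)$, and put $\aaa_1=(\underline\gamma,\ell\theta)$ and $\aaa_2=(\underline\gamma,\theta)$.
Since $\ell$ and $\theta$ are nonzerodivisors modulo $(\underline\gamma)$, the ideal $I_1=\aaa_2:K$ satisfies $\aaa_1:I=I_1$ and $\aaa_1:I_1=I$.
So $I,I_1,K$ is the beginning of a chain \eqref{EQ_CHAIN}.
For $v=d-u$ we get $u_2=(d-b)-v$, $p_1(u)=v^g$ and $p_2(u_2)=v(v+b)^{g-1}$.
By \eqref{EQ_REC} and Proposition~\ref{PROP_LINK},
$$
v^g\sum_k\lambda_k(I)v^{-k-1}-v(v+b)^{g-1}\sum_k\lambda_k(K)v^{-k-1}
$$
has no pole at $v=0$. Now take the coefficient of $v^{g-k-1}$.
\end{proof}

To pass beyond condition (ii) of Theorem~\ref{THM_A}, we view $\PP^r$ as a special linear section of a larger space.
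Deforming to a generic ideal is also the starting point of \cite{CPU}.

\begin{definition}\label{DEF_LIFT}
A \textit{lift} of $I$ is a homogeneous perfect ideal $I'$ of height $g$ in a standard graded polynomial ring $R'=R[z_1,\ldots,z_M]$ whose image in $R=R'/(\underline z)$ is $I$.
It is a \textit{$G_\infty$-lift} if $I'$ satisfies $G_\infty$.
\end{definition}

For a lift, $\underline z$ is regular on $R'/I'$. Thus $I'$ and $I$ have the same graded Betti numbers, $I'\otimes_{R'}R=I$, and $I'_d\cong I_d$.

\begin{lemma}\label{LEM_LIFT}
Assume Notation~\ref{NOTA}.
\begin{enumerate}[\rm(i)]
\item A lift $I'$ of $I$ is homogeneously licci, and $\lambda_k(I')=\lambda_k(I)$ for all $k$.
\item If $I$ is perfect of height two or Gorenstein of height three, then it has a $G_\infty$-lift.
\item If $I=(\underline\gamma)+\ell K$ is as in Lemma~\ref{LEM_VALUES}{\rm(iii)} and $K$ has a $G_\infty$-lift, then so does $I$.
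\end{enumerate}
\end{lemma}
\begin{proof}
(i) Lift the generators of $\aaa_1$ to forms in $I'$. They generate a complete intersection $\aaa_1'$.
By \cite{PS}, the ideal $I_1'=\aaa_1':I'$ is linked to $I'$, and it is either $R'$ or perfect of height $g$.
In the first case $I=\aaa_1$ and we are done.
In the second, $\underline z$ is regular on $R'/I_1'$, and the image of $I_1'$ in $R$ lies in $I_1$.
The modules $I_1'/\aaa_1'\cong\Ext^g_{R'}(R'/I',R')(-C_1)$ and $I_1/\aaa_1\cong\Ext^g_R(R/I,R)(-C_1)$ have the same graded Betti numbers.
Hence this image has the Hilbert series of $I_1$, and $I_1'$ is a lift of $I_1$.
By induction the whole chain lifts, with the same degrees.

(ii) By the Hilbert--Burch theorem and the Buchsbaum--Eisenbud theorem \cite{BE}, $I$ is generated by the maximal minors of an $(s+1)\times s$ matrix $\varphi$, or by the submaximal Pfaffians of an alternating matrix $\varphi$ of odd size.
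Since $I$ is generated in one degree, each position $(i,j)$ has a positive degree $a_{ij}$.
Replace $\varphi_{ij}$ by $\varphi_{ij}+z_{ij}^{a_{ij}}$, using only $i<j$ and keeping the matrix alternating in the second case.
The new entries are algebraically independent over $R$, and $R'$ is free over the ring they generate with $R$.
So the resulting ideal $I'$ is a flat extension of the generic one.
The generic ideal is perfect of height $g$. The locus where it needs $n$ generators has codimension $n(n-1)$ in the first case ($n\ge2$), and $n(n-1)/2$ in the second ($n\ge3$ odd).
Both numbers are at least $n$, so $G_\infty$ holds.

(iii) Let $K'=(\kappa_j')\subset R'$ be a $G_\infty$-lift of $K=(\kappa_j)$, and write $\gamma_i=\sum_j\alpha_{ij}\kappa_j$.
Adjoin variables $z,z_{ij}$, and put
$$
\ell'=\ell+z^b,\qquad \gamma_i'=\sum_j(\alpha_{ij}+z_{ij}^b)\kappa_j',\qquad I'=(\underline\gamma')+\ell'K'.
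$$
By (i) and Lemma~\ref{LEM_VALUES}(iii), $I'$ is licci of height $g$, so it is a lift of $I$.
As in (ii), we may check $G_\infty$ treating $\ell'$ and the $\alpha_{ij}+z_{ij}^b$ as variables over $R'$.
Let $\mathfrak P\supset I'$ be a prime and $\pp=\mathfrak P\cap R'$.
If $\ell'\notin\mathfrak P$, then $I'$ and $K'$ agree at $\mathfrak P$.
If $K'\not\subset\pp$, then $I'_{\mathfrak P}=(\underline\gamma',\ell')$ has $g$ generators.
Otherwise, let $n=\mu(K'_\pp)$, so that $g\le n\le\HT(\pp)$, and let $\sigma<g$ be the dimension of the span of $\underline\gamma'$ in the fiber of $K'$ at $\mathfrak P$.
Then $\mu(I'_{\mathfrak P})\le(g-1)+(n-\sigma)$.
The height formula for generic determinantal ideals gives
$$
\HT(\mathfrak P)\ge\HT(\pp)+1+(g-1-\sigma)(n-\sigma)\ge n+g-\sigma ,
$$
which finishes the proof.
\end{proof}

We use the refined B\'ezout theorem \cite[Theorem 12.3 and Proposition 8.2]{Fu} in the following form.
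Let $C$ be a pure-dimensional subscheme of a projective space, and let $L$ be a linear subspace of complementary dimension. Then
$$
\deg(C)\ge\sum_Wm_W\deg(W),
$$
where $W$ runs over the irreducible components of $C\cap L$ and $m_W\ge1$.
If $W$ is an isolated point at which $C$ is Cohen--Macaulay, then $m_W$ is the length of $C\cap L$ at $W$.

\begin{proof}[Proof of Theorem~\ref{THM_B}]
By Lemma~\ref{LEM_LIFT}(ii), we may fix a $G_\infty$-lift $I'\subset R[z_1,\ldots,z_M]$ in all cases.
Let $J'\subset I'$ be generated by $r$ general forms of degree $d$, so that its image $J$ is general as well.
Let $C\subset\PP^{r+M}$ be the scheme-theoretic closure of $V(J')\setminus V(I')$.

The minimal primes of $I'/J'$ have height at most $r$ by Proposition~\ref{PROP_RES}(i).
By Lemma~\ref{LEM_STANDARD}(iv), none of them contains $I'$. Hence $C=\Supp(I'/J')$ as sets.
By Lemma~\ref{LEM_STANDARD}(ii), Proposition~\ref{PROP_RES}(ii) and Lemma~\ref{LEM_LIFT}(i), the scheme $C$ is empty or of pure codimension $r$, and $\deg(C)=\lambda_r(I')=\lambda_r$.

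Intersect $C$ with $L=V(\underline z)=\PP^r$.
Since $(I'/J')\otimes_{R'}R=I/J$, the set $C\cap L$ is $\Supp(I/J)$.
Its components are $W_1,\ldots,W_c$ and the finitely many points of $V(J)\setminus V(I)$.
Near each of these points, $C=V(J')$ is a complete intersection and $C\cap L=V(J)$.
So their multiplicities add up to $\delta_r=e(\QQ)$, and the refined B\'ezout theorem gives
$$
\lambda_r\ge e(\QQ)+\sum_{i=1}^c\deg(W_i).
$$
In particular, $e(\QQ)=\lambda_r$ forces $c=0$, that is, $J$ generates $I$ along $V(I)$.

Conversely, suppose that some $r$ forms in $I_d$ generate $I$ along $V(I)$.
This is an open condition on $r$-tuples because $V(I)$ is proper, so it holds for the general ideal $J$.
Then $\HT(J:I)\ge r$ by Lemma~\ref{LEM_STANDARD}(ii), and \eqref{EQ_DIFF} gives $e(\QQ)=\lambda_r$.
This last paragraph does not use the lift.
\end{proof}

\begin{remark}
Let $I$ be Gorenstein of height three, with Pfaffian matrix having entries of degree $D$.
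A general linear section of a $G_\infty$-lift by a $\PP^r$ satisfies $G_{r+1}$, and it has the same $\lambda_r$ as $I$ by Lemma~\ref{LEM_LIFT}(i).
By Theorem~\ref{THM_A}, $\lambda_r$ is therefore the number computed in \cite{CRM,CR2}, namely
$D^r\sum_{0\le i\le(s-r)/2}\binom{s-1-2i}{r-1}$.
\end{remark}

\begin{example}\label{EX_NOT_G}
The ideal $I=(x_0^2x_1,\,x_0x_1x_2,\,x_0^2x_3,\,x_1^2x_2)\subset\kk[x_0,\ldots,x_3]$ is perfect of height two, with Hilbert--Burch matrix
$$
\begin{pmatrix}x_2&x_3&0\\-x_0&0&x_1\\0&-x_1&0\\0&0&-x_0\end{pmatrix}.
$$
The ratios of its generators include $x_2/x_0$, $x_3/x_1$ and $x_1/x_0$.
So $\FF$ is birational and $e(\QQ)=1=e_3(1,1,1)$.
However, $I_\pp=\pp^2R_\pp$ for $\pp=(x_0,x_1)$, so even $G_3$ fails.
\end{example}

In height two, the difference $\lambda_r-e(\QQ)$ can always be computed from the Hilbert--Burch matrix $\varphi$, one column at a time.
Let $D_j\subset\PP^r\times\PP^s$ be the divisor $\sum_iX_i\varphi_{ij}=0$, where $X_0,\ldots,X_s$ are coordinates on $\PP^s$. Its class is $\mu_jh+H$.
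Over $\PP^r\setminus V(I)$ the matrix $\varphi$ has rank $s$, so there the scheme $D_1\cap\cdots\cap D_j$ is a $\PP^{s-j}$-bundle. Let $\Gamma_j$ be its closure.
Then $\Gamma_0=\PP^r\times\PP^s$, $\Gamma_s=\Gamma$, and
$$
D_j\cdot\Gamma_{j-1}=\Gamma_j+\Delta_j,
$$
where $\Delta_j$ is an effective cycle lying over $V(I)$.

\begin{proposition}\label{PROP_DEFECT}
Let $I$ be any perfect ideal of height two generated in one degree, with $s\ge r$. Then
$$
e(\QQ)=e_r(\mu_1,\ldots,\mu_s)-\sum_{j=1}^s\int_{\Delta_j}H^r\prod_{i>j}(\mu_ih+H),
$$
and each of the integrals is nonnegative.
\end{proposition}
\begin{proof}
Iterating the relation that defines $\Delta_j$, we obtain
$$
[\Gamma]=\prod_{i=1}^s(\mu_ih+H)-\sum_{j=1}^s[\Delta_j]\prod_{i>j}(\mu_ih+H).
$$
Multiply by $H^r$ and use Remark~\ref{REM_DELTA}.
The integrals are nonnegative because $h$ and $H$ are globally generated.
\end{proof}

We end the section with the $j$-multiplicity.

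\begin{proof}[Proof of Corollary~\ref{COR_J}]
If $I$ has analytic spread $r+1$, then $j(I)=d\cdot e(\QQ)$ by \cite[Lemma 2.10]{BCD}. Otherwise both sides vanish.
Now apply Theorems~\ref{THM_A} and~\ref{THM_B}.
\end{proof}

\section{Degree of rational maps}

We turn to the map $\FF:\PP^r\dashrightarrow\PP^s$ defined by $f_0,\ldots,f_s$.
Example~\ref{EX_NOT_G} shows that the last projective degree alone does not detect $G_{r+1}$. The whole sequence does.

\begin{proof}[Proof of Corollary~\ref{COR_DEG}]
Part (i) follows from Theorem~\ref{THM_A} and Remark~\ref{REM_DELTA}.

For (ii), suppose that $I$ satisfies $G_k$, and let $J$ be generated by $k$ general forms in $I_d$.
Then \eqref{EQ_DIFF} applies, by Lemma~\ref{LEM_STANDARD}(iii).
If $I$ satisfies $G_{k+1}$, its right side vanishes by Lemma~\ref{LEM_STANDARD}(iv).
Conversely, if $\delta_k=\lambda_k$, then $I_\pp=J_\pp$ for all primes $\pp\supset I$ of height $k$, and so $G_{k+1}$ holds.
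Since $G_1$ always holds, induction on $k$ finishes the proof.
\end{proof}

For the family studied in \cite{CR1,CR2}, we obtain the following necessary and sufficient conditions.

\begin{corollary}
Let $I$ be perfect of height two, generated in one degree, with $s\ge r$.
\begin{enumerate}[\rm(i)]
\item $\delta_k=e_k(\mu_1,\ldots,\mu_s)$ for all $k\le r$ if and only if $I$ satisfies $G_{r+1}$.
\item If $s=r$, then $\deg(\FF)=\mu_1\cdots\mu_r$ if and only if some $r$ forms in $I_d$ generate $I$ along $V(I)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Lemma~\ref{LEM_VALUES}(ii) with Corollary~\ref{COR_DEG}(ii) and Theorem~\ref{THM_B}.
In (ii), note that $Y=\PP^r$ whenever $\deg(\FF)\neq0$.
\end{proof}

Repeated basic double links of a complete intersection give examples of every height, with arbitrarily many generators. Theorem~\ref{THM_B} applies to all of them by Lemma~\ref{LEM_LIFT}(iii).

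\begin{example}
Start with four independent linear forms, and apply Lemma~\ref{LEM_VALUES}(iii) twice with $g=4$ and $b=1$.
The first step gives seven quadrics with $(\lambda_1,\ldots,\lambda_6)=(2,4,8,7,4,1)$.
The second gives ten cubics with
$$
(\lambda_1,\ldots,\lambda_9)=(3,9,27,45,53,42,22,7,1).
$$
For $3\le r\le9$, a general linear section of a $G_\infty$-lift is an ideal of this kind on $\PP^r$ that satisfies $G_{r+1}$.
For instance, when $r=5$ it defines a map $\PP^5\dashrightarrow\PP^9$ with $\deg(\FF)\cdot\deg(Y)=53$, and $j(I)=159$.
\end{example}

\begin{remark}
For arbitrary perfect ideals satisfying $G_{r+1}$, the graded Betti numbers do not determine $e(\QQ)$.
The Veronese surface and a smooth quartic scroll in $\PP^5$ have the same Betti numbers.
The quadrics through the first define a Cremona transformation, so $e(\QQ)=1$.
The quadrics through the second satisfy the Pl\"ucker relation, so $e(\QQ)=0$.
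We do not know whether the Betti numbers of a homogeneously licci ideal always determine the numbers $\lambda_k$.
\end{remark}

\end{document}
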